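\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\HE}{\mathcal{E}}
\newcommand{\HM}{\mathcal{M}}
\newcommand{\HD}{\mathcal{D}}
\newcommand{\Mtr}{\mathcal{M}_{\mathrm{tr}}}
\newcommand{\Mcr}{\mathcal{M}_{\mathrm{cr}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[M\"obius and Loewner energy]{Multiple crossings and the sharp comparison of M\"obius and Loewner energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

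\begin{document}

\begin{abstract}
The M\"obius energy and the Loewner energy are two M\"obius-invariant functionals that are finite on the same planar Jordan curves. We determine how large the first can be in terms of the second. The supremum of the M\"obius energy over all Jordan curves of Loewner energy at most $t$ equals $t\log t+O(t\log\log t)$ as $t\to\infty$. In particular, the two energies are not comparable up to constants. The extremal rate is realized by Jordan curves that resolve a crossing of many straight strands at equal angles. For the upper bound we cut out all places and scales at which a curve is as crowded as such a crossing. The truncated energy is bounded linearly by the Loewner energy, and the excised part is controlled by a length inequality with optimal leading constant.
\end{abstract}

\maketitle

\section{Introduction}

There are two prominent M\"obius-invariant ways to measure how far a Jordan curve is from being a circle. The \emph{M\"obius energy} of O'Hara \cite{ohara} and Freedman, He and Wang \cite{fhw} comes from geometric knot theory and is a renormalized repulsive potential. The \emph{Loewner energy} of Rohde and Wang \cite{rohde-wang} comes from the large deviations of Schramm--Loewner evolutions. Up to a factor it equals the K\"ahler potential of Takhtajan and Teo \cite{takhtajan-teo} on the Weil--Petersson universal Teichm\"uller space; see \cite{wang}.

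Bishop \cite{bishop} proved that \emph{the two energies are finite on exactly the same curves}, and he asked how their values are related. Very recently, Martino and Wang \cite{martino-wang} expressed the M\"obius energy as a Hilbert--Schmidt norm and the Loewner energy as a log-determinant, both in terms of a fermionic Grunsky operator. They deduced that each energy is bounded in terms of the other. A log-determinant by itself, however, controls a Hilbert--Schmidt norm only exponentially. To the best of our knowledge the following problem has remained open: \emph{At which rate can the M\"obius energy grow in terms of the Loewner energy?}

We show that this rate is $t\log t$, with leading constant one.

Our extremal curves are modeled on a computation of Lagemann and von der Mosel \cite{lagemann-vdm}, who treat planar immersions with the tangent-point energy. They cut out the crossings and estimate the truncated energy separately. On an annulus around a crossing of straight strands the energy is a function of the radii times a function of the angle, and the angle function singles out the optimal crossing. We compute such angle functions for both energies at once and let the number of strands tend to infinity. The two angle functions then differ by a logarithm, which produces the extremal curves. To prove that no curve does better, we truncate an arbitrary curve wherever many strands come together.

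\subsection{Two M\"obius-invariant energies}\label{sec:1.1}
For a rectifiable Jordan curve $\g\subset\C$ parametrized by arclength, with intrinsic distance $d_\g$, set
\[
E(\g):=\iint\Big(\frac1{|\g(x)-\g(y)|^2}-\frac1{d_\g(x,y)^2}\Big)\,dx\,dy,
\qquad \HE(\g):=E(\g)-4.
\]
Circles have $\HE=0$. By \cite[Theorem 2.1]{fhw}, $\HE$ is invariant under M\"obius transformations that keep the curve bounded. If a point of the curve is sent to $\infty$, and if $\g:\R\to\C$ now denotes the arclength parametrization of the image, then the same number is given by
\begin{equation}\label{eq:E-open}
\HE(\g)=\iint_{\R^2}\Big(\frac1{|\g(x)-\g(y)|^2}-\frac1{|x-y|^2}\Big)\,dx\,dy.
\end{equation}
Both integrands are non-negative.

Let $\g$ be an oriented Jordan curve through $\infty$, and let $\Omega_+$ and $\Omega_-$ be the domains to its left and right. Choose conformal maps $f_\pm$ from the upper and lower half-plane $\mathbb H_\pm$ onto $\Omega_\pm$ that fix $\infty$. By \cite{wang}, the Loewner energy is
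\begin{equation}\label{eq:I}
I(\g)=\frac1\pi\int_{\mathbb H_+}\Big|\frac{f_+''}{f_+'}\Big|^2dA+\frac1\pi\int_{\mathbb H_-}\Big|\frac{f_-''}{f_-'}\Big|^2dA,
\end{equation}
where $dA$ denotes area. It is M\"obius invariant \cite{rohde-wang,wang}, so \eqref{eq:I} determines it for all Jordan curves. We also need the following approximation result; see \cite{bishop} for rectifiability and \cite{viklund-wang} for the limit.
\begin{equation}\label{eq:approx}
\parbox{0.85\textwidth}{\emph{Let $\g$ be bounded with $I(\g)<\infty$, and let $F$ map the unit disk conformally onto its interior. Then $\g$ is rectifiable, and the curves $\g_r:=F(\{|z|=r\})$ satisfy $I(\g_r)\to I(\g)$ as $r\nearrow1$.}}
\end{equation}

\begin{definition}\label{def:admissible}
A Jordan curve through $\infty$ is \emph{admissible} if it is a M\"obius image of a bounded regular Jordan curve of class $C^\infty$. For such a curve $\mu$ denotes arclength measure, $\tau$ the unit tangent, and
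\[
\Theta(\g):=\sup_{p\in\C,\,r>0}\frac{\mu(B_r(p))}{r}\ge2
\]
the \emph{maximal density}.
\end{definition}

\subsection{Crossings and truncated energies}\label{sec:1.2}
Here is the heuristic behind our results. Suppose that a Jordan curve meets the annulus $\{\delta\le|z|\le\theta\}$ in $N$ radial segments. Since both energies are scale-invariant, the power of $\delta$ in the annular energy of \cite{lagemann-vdm} becomes the factor $\log\frac\theta\delta$.

In the M\"obius energy \emph{every} ordered pair of segments interacts, with the angle function $(\pi-\alpha)/\sin\alpha$ familiar from \cite{karpenkov}; see also \cite{dunning}. In the Loewner energy only \emph{neighboring} segments interact, and a narrow sector of opening $\alpha$ contributes about $\pi/\alpha$; compare the analysis of corners in \cite{johansson-viklund}. For equal angles these contributions add up to about $N^2\log N$ and $N^2/2$, respectively.

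A general curve has no distinguished crossing points, so we truncate in space and scale simultaneously. It is convenient to do this for
\begin{equation}\label{eq:M}
\HM(\g):=\iint\frac{1-\tau(z)\cdot\tau(\zeta)}{|z-\zeta|^2}\,d\mu(z)\,d\mu(\zeta),
\end{equation}
the first term in the decomposition of Ishizeki and Nagasawa \cite{ishizeki-nagasawa}. Fix a smooth radial function $\phi\ge0$ with compact support in the unit disk and $\int\phi\,dA=1$. For $p\in\C$ and $s>0$ put
\[
\phi_{p,s}(z):=s^{-2}\phi\Big(\frac{z-p}s\Big),\qquad d\nu(p,s):=dA(p)\,\frac{ds}s.
\]
The function $\phi*\phi$ is radial and has integral one. Integrating first in $p$ and then in $s$ therefore gives
\[
2\pi\int\phi_{p,s}(z)\,\phi_{p,s}(\zeta)\,d\nu=|z-\zeta|^{-2}\qquad\text{for }z\ne\zeta.
\]
Hence $\HM(\g)=2\pi\int Q\,d\nu$, where
\begin{equation}\label{eq:Q}
Q(p,s):=m(p,s)^2-\Big|\int\phi_{p,s}\,\tau\,d\mu\Big|^2\ge0,\qquad m(p,s):=\int\phi_{p,s}\,d\mu.
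\end{equation}

\begin{definition}\label{def:truncated}
For an admissible curve let $\HD:=\{(p,s):\mu(B_{3s}(p))>80s\}$. The \emph{truncated energy} and the \emph{crossing energy} are
\[
\Mtr(\g):=2\pi\int_{(\C\times(0,\infty))\setminus\HD}Q\,d\nu,\qquad \Mcr(\g):=2\pi\int_{\HD}Q\,d\nu.
\]
\end{definition}

\subsection{Main results}\label{sec:1.3}
Throughout, $C$ denotes universal constants that may change from line to line. We begin with the curves that resolve a multiple crossing.

\begin{theorem}[Equiangular crossings]\label{thm:crossing}
Let $N\ge12$ be even and $0<4\delta<\theta$. There is an admissible curve $\g$ that meets $\{\delta\le|z|\le\theta\}$ in $N$ radial segments at equal angles and satisfies
\begin{align}
I(\g)&\le\Big(\frac{N^2}2-2\Big)\log\frac\theta\delta+CN^2,\label{eq:I-crossing}\\
\HE(\g)&\ge\big(N^2\log N-5N^2\big)\log\frac\theta{4\delta}.\label{eq:E-crossing}
\end{align}
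\end{theorem}

For large $N$ and large $\theta/\delta$, the ratio $\HE/I$ of these curves is at least about $2\log N$. The next theorem shows that only crowded regions can cause such a loss, and that the factor $2$ cannot be exceeded.

\begin{theorem}[Truncated energy and crossing energy]\label{thm:truncated}
Every admissible curve $\g$ satisfies $\HE(\g)\le\Mtr(\g)+\Mcr(\g)$. With $I=I(\g)$ and $\Theta=\Theta(\g)$ one has
\begin{align}
\Mtr(\g)&\le CI,\label{eq:tr}\\
\Mcr(\g)&\le2I\log\Theta+CI\log\log(2\Theta),\label{eq:cr}\\
\Theta&\le14+3\sqrt I.\label{eq:Theta}
\end{align}
\end{theorem}

Together, the two theorems determine the growth rate.

\begin{theorem}[Sharp comparison]\label{thm:main}
Every Jordan curve $\g$ with $I=I(\g)<\infty$ satisfies
\begin{equation}\label{eq:upper}
\HE(\g)\le I\log(3+I)+CI\log\log(3+I).
\end{equation}
Conversely, for every sufficiently large $t$ there is a smooth Jordan curve $\g$ with $I(\g)\le t$ and
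\begin{equation}\label{eq:lower}
\HE(\g)\ge t\log t-Ct\log\log t.
\end{equation}
\end{theorem}

\begin{corollary}[Growth rate]\label{cor:rate}
One has
\[
\lim_{t\to\infty}\frac{\sup\{\HE(\g):I(\g)\le t\}}{t\log t}=1.
\]
In particular, there is no constant $C$ with $\HE\le C(1+I)$ for all smooth Jordan curves.
\end{corollary}

{\bf Remarks.}\,
1.\, By Theorem \ref{thm:truncated}, a linear bound does hold on every class of admissible curves with bounded maximal density.

2.\, We do not know whether the error terms in Theorem \ref{thm:main} can be improved to $O(t)$. For bounds on $I$ in terms of $\HE$ we refer to \cite{martino-wang}. No result of that paper is used here.

3.\, Besides the annular computation in \cite{lagemann-vdm}, the proofs draw on several earlier ideas. The description of the Loewner energy by a unit vector field tangent to the curve is the flow-line identity of Viklund and Wang \cite{viklund-wang}. The optimal constant comes from Proposition \ref{prop:sharp}, which combines this field with the hyperbolic metric of a strip, transplanted by means of the distance to the curve. Such transplantations go back to the eigenvalue estimates of Makai and P\'olya; see \cite{polya}. Their areas are controlled by a weighted form of Hotelling's tube inequality \cite{hotelling,johnstone-siegmund}.

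In Section \ref{sec:2} we construct the curves of Theorem \ref{thm:crossing}. Section \ref{sec:3} contains two estimates of length in terms of Loewner energy, a rough one and a sharp one. The rough estimate suffices for the truncated energy in Section \ref{sec:4}. The sharp one is applied to the crossing energy in Section \ref{sec:5}, where we complete the proofs. The appendix supplies the flow-line identity and the tube inequality in the form we need. We identify $\C$ with $\R^2$ and write $a\times b:=a_1b_2-a_2b_1$.

\section{Existence of comparison curves}\label{sec:2}

{\it Proof of Theorem \ref{thm:crossing}.}\,
We join the segments by small caps to one curve through $\infty$. Both energies are then estimated on the annulus, where they depend only on the angles.

{\it Step 1: The curve.}\,
Put $\alpha:=2\pi/N$ and $\omega_j:=(j-\frac12)\alpha$, and let
\[
L_j:=\{re^{i\omega_j}:\delta\le r\le\theta\},\qquad j=1,\dots,N.
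\]
Orient $L_j$ inward for odd $j$ and outward for even $j$. Fix a smooth convex arc $U\subset[0,1]+i[0,1]$ from $0$ to $i$ that begins and ends with horizontal segments and meets the imaginary axis only in its endpoints. Join $L_j$ to $L_{j+1}$ by the cap
\[
\{\delta e^{i\omega_j}e^{-\alpha\bar\xi}:\xi\in U\}\ \text{ for odd }j,\qquad
\{\theta e^{i\omega_j}e^{\alpha\xi}:\xi\in U\}\ \text{ for even }j<N.
\]
Since $N\ge12$, the caps lie in $\{\frac\delta2<|z|\le\delta\}$ and in $\{\theta\le|z|<2\theta\}$, respectively.

Prolong $L_1$ radially up to $|z|=2\theta$. Continue with a smooth convex arc in $\{2\theta\le|z|<4\theta\}$, of curvature at most $C/\theta$, that runs smoothly into the half-line $\{\operatorname{Re}z=3\theta,\ \operatorname{Im}z\ge2\theta\}$. Attach the complex conjugate of this prolongation to $L_N$. The result is a smooth embedded curve $\g$ that agrees with a straight line outside $B_{4\theta}(0)$, so it is admissible.

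{\it Step 2: The Loewner energy.}\,
The tangent angle of $\g$ has a continuous branch with values in $[0,3\pi]$. It equals $\omega_j+\pi$ on $L_j$ for odd $j$, it equals $\omega_j$ on $L_j$ for even $j$, and it equals $\frac{3\pi}2$ on both half-lines. We extend it to a function $\tilde\psi$ on $\C$.

On the annulus let $\tilde\psi$ be independent of $|z|$ and affine in the polar angle on each of the $N$ sectors. Its counterclockwise increment is $\alpha+\pi$ on the $\frac N2-1$ sectors with an outer cap, and $\alpha-\pi$ on the remaining $\frac N2+1$ sectors. Thus
\begin{equation}\label{eq:annular}
\frac1\pi\int_{\{\delta\le|z|\le\theta\}}|\nabla\tilde\psi|^2\,dA
=\frac{N(\alpha^2+\pi^2)-4\pi\alpha}{\pi\alpha}\log\frac\theta\delta
=\Big(\frac{N^2}2-2\Big)\log\frac\theta\delta.
\end{equation}
For $|z|\ge4\theta$ put $\tilde\psi:=\frac{3\pi}2$.

In $\overline{B_\delta(0)}$ the function is so far defined on the boundary circle and on the inner caps. Along these arcs its derivative is at most $CN/\delta$. Any two points of this set at distance at most $\delta/(CN)$ are joined within the set by a path of comparable length. Since $\tilde\psi$ is bounded by $3\pi$, it is Lipschitz with constant $CN/\delta$ on the set, and we extend it to the disk with the same constant. In the same way we extend it to $\{\theta\le|z|\le4\theta\}$ with Lipschitz constant $CN/\theta$.

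These two regions contribute at most $CN^2$ to the Dirichlet integral. Now \eqref{eq:I-crossing} follows from \eqref{eq:annular} and Lemma \ref{lem:flow}(ii).

{\it Step 3: The M\"obius energy.}\,
Let $z\in L_j$ with $2\delta\le|z|\le\theta/2$, and let $L_k$ make the angle $\omega\in(0,\pi)$ with $L_j$. We have
\[
\int_0^\infty\frac{dr}{1+r^2-2r\cos\omega}=\frac{\pi-\omega}{\sin\omega}\ge\frac\pi\omega-1,
\]
and the ranges $r<\frac12$ and $r>2$ contribute at most $1$ each. Since $L_k$ contains all radii between $|z|/2$ and $2|z|$, we obtain
\[
\int_{L_k}\frac{d\mu(\zeta)}{|z-\zeta|^2}\ge\frac1{|z|}\Big(\frac\pi\omega-3\Big).
\]
Each of the angles $\omega=2\pi l/N$ with $1\le l<N/2$ occurs twice. The sum over these segments is therefore at least $(N\log\frac N2-3N)/|z|$.

All their points have intrinsic distance at least $|z|/2$ from $z$. Hence the subtracted term in \eqref{eq:E-open}, integrated over them, is at most $4/|z|$. Since the integrand in \eqref{eq:E-open} is non-negative, we may discard the rest of the curve. So the inner integral at $z$ is at least $(N\log N-5N)/|z|$. Integration over all such $z$ yields \eqref{eq:E-crossing}.
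\qed

\section{Length estimates}\label{sec:3}

From now on $\g$ is admissible and $I=I(\g)$. Let $\psi$ be the function of Lemma \ref{lem:flow}(i), and put
\[
X:=e^{i\psi},\qquad g:=|\nabla\psi|=|\nabla X|,\qquad d:=\dist(\cdot,\g),\qquad \sigma:=\pm1\ \text{ on }\Omega_\pm.
\]
Then
\begin{equation}\label{eq:X}
X=\tau\ \text{ on }\g,\qquad \curl X=X\cdot\nabla\psi,\qquad \int_\C g^2\,dA=\pi I.
\end{equation}
Let $h$ be Lipschitz with compact support. Stokes' theorem for $hX$ on $\Omega_+$ and on $\Omega_-$ gives
\begin{equation}\label{eq:stokes}
2\int h\,d\mu=\int_\C\sigma\,\big(\nabla h\times X+h\,X\cdot\nabla\psi\big)\,dA.
\end{equation}
For $h\ge0$ this implies
\begin{equation}\label{eq:rough}
2\int h\,d\mu\le\int_\C\big(|\nabla h|+hg\big)\,dA.
\end{equation}
Our first use of \eqref{eq:rough} is to show that the excised set $\HD$ is small. Define
\[
\eta(p,s):=\frac1s\int_{B_{4s}(p)\cap\{g>1/s\}}g\,dA.
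\]

\begin{lemma}[Loewner energy controls density]\label{lem:density}
Estimate \eqref{eq:Theta} holds. Moreover,
\begin{equation}\label{eq:eta-D}
80s<\mu(B_{3s}(p))\le s\,\eta(p,s)\qquad\text{for all }(p,s)\in\HD,
\end{equation}
and
\begin{equation}\label{eq:eta-int}
\int\frac{\eta(p,s)}{s^2}\,d\nu(p,s)=16\pi^2I.
\end{equation}
\begin{proof}
Apply \eqref{eq:rough} to the radial function that equals $1$ on $B_{3s}(p)$ and decreases linearly to $0$ on $\partial B_{4s}(p)$. Its gradient has integral $7\pi s$, and the set $\{g\le1/s\}$ contributes at most $16\pi s$ to $\int hg$. Hence
\[
\mu(B_{3s}(p))\le40s+\tfrac12s\,\eta(p,s).
\]
This gives \eqref{eq:eta-D}. It also gives \eqref{eq:Theta}, because $\eta\le4\pi\sqrt I$ by the Cauchy--Schwarz inequality. By Fubini's theorem, the integral in \eqref{eq:eta-int} equals
\[
16\pi\int_\C g\int_{1/g}^\infty\frac{ds}{s^2}\,dA=16\pi\int_\C g^2\,dA.\qedhere
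\]
\end{proof}
\end{lemma}

For parallel strands at distance $\pi/\lambda$, with $\psi$ affine between them, one has $g=\lambda$. The length per unit area is then $g/\pi$, whereas \eqref{eq:rough} only gives $g/2$. The next proposition recovers the correct constant for every curve.

\begin{proposition}[Sharp length estimate]\label{prop:sharp}
Let $\lambda>0$ and $\beta\in(0,\frac12]$. Let $h\ge0$ be Lipschitz with compact support, and let $S$ be the closed $\frac\pi{2\lambda}$-neighborhood of $\supp h$. Then
\begin{align}\label{eq:sharp}
(2\pi-4\beta)\lambda\int h\,d\mu\le{}&\int_\C h\Big(\lambda^2+\min\Big\{g^2,\frac{8\lambda g}\beta\Big\}\Big)dA\notag\\
&+C\log\frac1\beta\,\Big(\int_\C|\nabla h|(\lambda+g)\,dA+\|\nabla h\|_\infty\,\mu(S)\Big).
\end{align}
\begin{proof}
We insert a weight into \eqref{eq:stokes} and complete a square. The remaining term depends only on the distance to the curve.

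{\it Step 1: The weight.}\,
Put $a:=(\frac\pi2-\beta)/\lambda$ and
\[
P(t):=\frac\lambda{\sin(\lambda t+\beta)},\qquad G(t):=2\lambda^2\cot^2(\lambda t+\beta)\qquad\text{for }0\le t\le a.
\]
For $t\ge a$ put $P(t):=\lambda$ and $G(t):=0$. Both functions are non-increasing. Define
\[
\Lambda:=P(0)=\frac\lambda{\sin\beta}\le\frac{2\lambda}\beta,\qquad \rho:=P(d),\qquad u:=\log\frac\rho\Lambda.
\]
The functions $\rho$ and $u$ are Lipschitz, and $\rho=\Lambda$ on $\g$. Since $|\nabla d|=1$ almost everywhere, we have almost everywhere
\begin{equation}\label{eq:weight}
\nabla\rho=\rho\nabla u,\qquad|\nabla u|\le\rho\le\Lambda,\qquad\rho^2+|\nabla u|^2=\lambda^2+G(d),\qquad|u|\le\log\frac2\beta.
\end{equation}

{\it Step 2: Completing the square.}\,
Write $\nabla^\perp u:=(-\partial_2u,\partial_1u)$, so that $\nabla u\times Y=\nabla^\perp u\cdot Y$ for all vectors $Y$. The field
\[
Z:=\rho X-\sigma\nabla^\perp u
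\]
satisfies $|Z|\le2\Lambda$ and
\begin{align*}
2\sigma\rho\,\nabla u\times X&=\rho^2+|\nabla u|^2-|Z|^2,\\
\sigma\rho\,X\cdot\nabla\psi&=\sigma Z\cdot\nabla\psi+\nabla u\times\nabla\psi.
\end{align*}
Moreover, $\int_\C\nabla(hu)\times\nabla\psi\,dA=0$, because $hu$ is Lipschitz with compact support and $\psi$ is locally Lipschitz. Apply \eqref{eq:stokes} to $h\rho$, multiply by $2$, and insert these three identities together with \eqref{eq:weight}. This gives
\begin{align}\label{eq:identity}
4\Lambda\int h\,d\mu={}&\int_\C h\,\big(\lambda^2+G(d)+2\sigma Z\cdot\nabla\psi-|Z|^2\big)\,dA\notag\\
&+2\int_\C\big(\sigma\rho\,\nabla h\times X-u\,\nabla h\times\nabla\psi\big)\,dA.
\end{align}
In the first integral we use
\begin{equation}\label{eq:square}
2\sigma Z\cdot\nabla\psi-|Z|^2\le\min\{g^2,4\Lambda g\}\le\min\{g^2,8\lambda g/\beta\}.
\end{equation}

{\it Step 3: The terms depending on $d$.}\,
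For $0<t\le a$, Lemma \ref{lem:tube} yields
\[
\int_{\{d<t\}}h\,dA\le2t\int h\,d\mu+2t^2\|\nabla h\|_\infty\,\mu(S).
\]
Multiply by $-G'(t)\ge0$ and integrate over $(0,a)$. Since $G(a)=0$, we find
\begin{equation}\label{eq:G}
\int_\C h\,G(d)\,dA\le2\int_0^aG\,dt\int h\,d\mu+4\|\nabla h\|_\infty\,\mu(S)\int_0^at\,G(t)\,dt.
\end{equation}
Direct integration, and the bound $\cot v\le1/v$ on $(0,\frac\pi2]$, give
\[
\int_0^aG\,dt=2\lambda\Big(\cot\beta-\frac\pi2+\beta\Big),\qquad\int_0^at\,G(t)\,dt\le2\log\frac\pi{2\beta}.
\]
Since $\Lambda\ge\lambda\cot\beta$, it follows that
\begin{equation}\label{eq:gain}
4\Lambda-2\int_0^aG\,dt\ge(2\pi-4\beta)\lambda.
\end{equation}
The same argument, with the characteristic function of $\supp h$ in place of $h$ and with $P-\lambda$ in place of $G$, shows that
\[
\int_{\supp h}(\rho-\lambda)\,dA\le2\mu(S)\int_0^aP\,dt\le2\mu(S)\log\frac2\beta.
\]
Together with the bound for $|u|$ in \eqref{eq:weight}, this estimates the second line of \eqref{eq:identity} by the second line of \eqref{eq:sharp}. Inserting \eqref{eq:square} and \eqref{eq:G} into \eqref{eq:identity} and using \eqref{eq:gain} completes the proof.
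\end{proof}
\end{proposition}

\section{The truncated energy}\label{sec:4}

We first justify the passage from $\HE$ to $\HM$. The difference of these two energies is closely related to the planar energy of O'Hara and Solanes \cite{ohara-solanes}. Its sign can be seen directly.

\begin{lemma}\label{lem:E-M}
Every admissible curve satisfies $\HE(\g)\le\HM(\g)$.
\begin{proof}
Fix $z=\g(x)$. We use the identity $r^{-2}=\int_r^\infty2R^{-3}\,dR$. The parameters $y$ with $|x-y|<R$ form a set of measure $2R$, which is mapped into $B_R(z)$. Hence the inner integral in \eqref{eq:E-open} equals
\begin{equation}\label{eq:layer}
\int_0^\infty\frac2{R^3}\big(\mu(B_R(z))-2R\big)\,dR.
\end{equation}
For almost every $R$ the circle $\partial B_R(z)$ is transversal to $\g$. Let $T$ be its counterclockwise unit tangent. The constant field $\tau(z)$ has zero circulation around $\Omega_+\cap B_R(z)$, so
\[
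\int_{B_R(z)}\tau(z)\cdot\tau\,d\mu=-\int_{\Omega_+\cap\partial B_R(z)}\tau(z)\cdot T\,d\mathcal H^1\le2R.
\]
The last inequality holds because the negative part of $\tau(z)\cdot T$ has integral $2R$ over the whole circle. Therefore \eqref{eq:layer} is at most
\[
\int_0^\infty\frac2{R^3}\int_{B_R(z)}\big(1-\tau(z)\cdot\tau\big)\,d\mu\,dR=\int\frac{1-\tau(z)\cdot\tau(\zeta)}{|z-\zeta|^2}\,d\mu(\zeta).
\]
Now integrate in $z$.
\end{proof}
\end{lemma}

Outside $\HD$ the curve leaves holes whose size is comparable to the scale. As usual in Carleson measure estimates, these holes prevent any point from being counted at too many scales.

\begin{proposition}[Linear bound for the truncated energy]\label{prop:tr}
Every admissible curve satisfies \eqref{eq:tr}.
\begin{proof}
Let $(p,s)\notin\HD$ and $B:=B_s(p)$. We may assume that $B$ meets $\g$, since otherwise $Q(p,s)=0$. Note that $0\le m(p,s)\le C/s$.

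{\it Step 1: A local estimate.}\,
Let $c$ be the mean value of $X$ over $B$. Then $|X-c|\le2$, and the Sobolev--Poincar\'e inequality gives
\[
\|X-c\|_{L^4(B)}\le C\|g\|_{L^{4/3}(B)}.
\]
By \eqref{eq:Q}, $Q$ is $m^2$ times the variance of $\tau$ with respect to the probability measure $m^{-1}\phi_{p,s}\,\mu$ whenever $m>0$. Hence $Q\le m\int\phi_{p,s}|X-c|^2\,d\mu$. Apply \eqref{eq:rough} to $h=\phi_{p,s}|X-c|^2$ and use H\"older's inequality:
\begin{align*}
Q(p,s)&\le\frac Cs\Big(\frac1{s^3}\int_B|X-c|^2\,dA+\frac1{s^2}\int_B|X-c|\,g\,dA\Big)\\
&\le\frac C{s^3}\,\|g\|_{L^{4/3}(B)}^2.
\end{align*}
Let $W$ be the uncentered Hardy--Littlewood maximal function of $g^{4/3}$, raised to the power $\frac32$. Then
\begin{equation}\label{eq:Q-W}
Q(p,s)\le C\,W(z)\qquad\text{for all }z\in B.
\end{equation}
The maximal theorem in $L^{3/2}$ and \eqref{eq:X} give $\int_\C W\,dA\le CI$.

{\it Step 2: Summation.}\,
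By Lemma \ref{lem:tube}, the set $B\cap\{d<s/200\}$ has area at most
\[
\frac s{100}\,\mu(B_{3s}(p))\le\frac45s^2,
\]
which is less than half the area of $B$. Also $d\le2s$ on $B$. Averaging \eqref{eq:Q-W} over the remaining part of $B$ yields
\[
Q(p,s)\le\frac C{s^2}\int_{B_s(p)\cap\{s/200\le d\le2s\}}W\,dA.
\]
We integrate with respect to $\nu$. For a fixed point $z$, the relevant centers $p$ fill a disk of area $\pi s^2$, and the relevant scales satisfy $d(z)/2\le s\le200\,d(z)$. Thus $\Mtr(\g)\le C\log(400)\int_\C W\,dA\le CI$.
\end{proof}
\end{proposition}

\section{The crossing energy and the sharp comparison}\label{sec:5}

\subsection{The crossing energy.}
On $\HD$ we simply use $Q\le m^2$, and we apply Proposition \ref{prop:sharp} with $\lambda$ adapted to the local spacing of the strands. The linear growth of the minimum in \eqref{eq:sharp} is essential here. It limits each point to a range of scales of logarithmic length about $\log\Theta$.

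\begin{proposition}[Logarithmic bound for the crossing energy]\label{prop:cr}
Every admissible curve satisfies \eqref{eq:cr}.
\begin{proof}
Fix $\beta\in(0,\frac12]$. For all $(p,s)$ we have $m(p,s)\le C\Theta/s$. So we can choose $K:=C\Theta/\beta\ge1$ such that $8\pi m(p,s)/\beta\le K/s$ for all $(p,s)$. We claim that on $\HD$
\begin{equation}\label{eq:local}
(\pi^2-4\pi\beta)\,m^2\le\int_{\{g>1/s\}}\phi_{p,s}\min\Big\{g^2,\frac{Kg}s\Big\}\,dA+C\log\frac1\beta\cdot\frac\eta{s^2}.
\end{equation}
Recall from \eqref{eq:eta-D} that $\eta\ge80$ on $\HD$. This already proves \eqref{eq:local} if $m\le1/s$.

If $m>1/s$, apply Proposition \ref{prop:sharp} with $h=\phi_{p,s}$ and $\lambda=\pi m$. The left-hand side of \eqref{eq:sharp} is $(2\pi^2-4\pi\beta)m^2$, and $\int h\lambda^2\,dA=\pi^2m^2$. The set $\{g\le1/s\}$ contributes at most $s^{-2}\le\eta/s^2$ to the integral of the minimum.

It remains to bound the error terms. Since $\frac\pi{2\lambda}<\frac s2$, we have $S\subset B_{3s}(p)$. By \eqref{eq:eta-D} and the definition of $\eta$,
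\begin{align*}
\lambda\int_\C|\nabla h|\,dA+\|\nabla h\|_\infty\,\mu(S)&\le\frac C{s^3}\,\mu(B_{3s}(p))\le\frac{C\eta}{s^2},\\
\int_\C|\nabla h|\,g\,dA&\le\frac C{s^3}(\pi s+s\eta)\le\frac{C\eta}{s^2}.
\end{align*}
This proves \eqref{eq:local}.

Now integrate \eqref{eq:local} over $\HD$ with respect to $\nu$, and enlarge the domain of integration on the right-hand side to all of $\C\times(0,\infty)$. We have $\int\phi_{p,s}(z)\,dA(p)=1$ and, wherever $g>0$,
\[
\int_{1/g}^\infty\min\Big\{g^2,\frac{Kg}s\Big\}\frac{ds}s=g^2(\log K+1).
\]
With \eqref{eq:X} and \eqref{eq:eta-int} we conclude that
\begin{align*}
\Mcr(\g)&\le\frac{2\pi}{\pi^2-4\pi\beta}\Big(\pi I(\log K+1)+CI\log\frac1\beta\Big)\\
&\le2(1+C\beta)\,I\,\Big(\log\Theta+C\log\frac1\beta\Big).
\end{align*}
The choice $\beta:=1/(2\log(2\Theta))$ is allowed because $\Theta\ge2$, and it gives \eqref{eq:cr}.
\end{proof}
\end{proposition}

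{\it Proof of Theorem \ref{thm:truncated}.}\,
Combine $\HM=\Mtr+\Mcr$ with Lemmas \ref{lem:density} and \ref{lem:E-M} and Propositions \ref{prop:tr} and \ref{prop:cr}.
\qed

\subsection{The sharp comparison.}\leavevmode

{\it Proof of Theorem \ref{thm:main}.}\,
By \eqref{eq:Theta} we have
\[
2\log\Theta\le\log(3+I)+C,\qquad\log\log(2\Theta)\le\log\log(3+I)+C.
\]
Since $\log\log(3+I)\ge\log\log3>0$, Theorem \ref{thm:truncated} implies \eqref{eq:upper} for admissible curves. By M\"obius invariance it holds for all smooth Jordan curves.

Now let $\g$ be any Jordan curve with $I(\g)<\infty$. We may assume that it is bounded. Take $F$ and the analytic curves $\g_r$ from \eqref{eq:approx}. As $\g$ is rectifiable, $F'$ belongs to the Hardy space $H^1$; see \cite[Theorem 6.8]{pommerenke}. Hence $F(r\,\cdot)\to F$ in $W^{1,1}$ on the unit circle. After rescaling $\g_r$ to the length of $\g$, the arclength parametrizations therefore converge uniformly. The integrand of $E$ is non-negative and $E$ is scale-invariant, so Fatou's lemma gives
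\[
\HE(\g)\le\liminf_{r\nearrow1}\HE(\g_r).
\]
Since $I(\g_r)\to I(\g)$, estimate \eqref{eq:upper} carries over to $\g$.

For the converse let $\g_N$ be the curve of Theorem \ref{thm:crossing} with $\theta/\delta=N$. There is a universal constant $C_0$ such that for all large even $N$
\[
I(\g_N)\le t_N:=\tfrac12N^2\log N+C_0N^2,\qquad\HE(\g_N)\ge N^2\log^2N-7N^2\log N.
\]
Given a large $t$, choose an even $N$ with $t_N\le t<t_{N+2}$. Then
\[
t=\tfrac12N^2\log N+O(N^2),\qquad\log t=2\log N+O(\log\log N),
\]
and consequently $t\log t=N^2\log^2N+O(t\log\log t)$. So $\g_N$, and any bounded M\"obius image of it, satisfies $I\le t$ and \eqref{eq:lower}.
\qed

Corollary \ref{cor:rate} follows at once, since the right-hand side of \eqref{eq:upper} is increasing in $I$.

\appendix
\section{Auxiliary statements}

The first lemma is the smooth case of the flow-line identity in \cite{viklund-wang}. We include the short proof.

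\begin{lemma}[Flow-line identity]\label{lem:flow}
Let $\g$ be admissible.
\begin{enumerate}
\item[\rm(i)] There is a locally Lipschitz function $\psi:\C\to\R$ with $e^{i\psi}=\tau$ on $\g$ and $\int_\C|\nabla\psi|^2\,dA=\pi I(\g)$.
\item[\rm(ii)] If $\tilde\psi:\C\to\R$ is Lipschitz, is constant outside a bounded set, and satisfies $e^{i\tilde\psi}=\tau$ on $\g$, then $\pi I(\g)\le\int_\C|\nabla\tilde\psi|^2\,dA$.
\end{enumerate}
\begin{proof}
By the Kellogg--Warschawski theorem \cite[Section 3.3]{pommerenke}, the maps $f_\pm$ extend smoothly to the closed half-planes with non-vanishing derivatives. The same theorem, applied to $1/f_\pm(1/z)$ near $0$, shows that $f_\pm'$ has a finite non-zero limit at $\infty$.

Both maps traverse $\g$ in the positive direction as their argument increases along $\R$. Hence we can choose continuous branches such that
\[
\psi:=(\arg f_\pm')\circ f_\pm^{-1}\qquad\text{on }\overline{\Omega_\pm}
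\]
agree on $\g$, where $e^{i\psi}=\tau$. This function is continuous on $\C$ and smooth up to $\g$ from either side, so it is locally Lipschitz. Since $|\nabla\arg f_\pm'|=|f_\pm''/f_\pm'|$, assertion (i) follows from \eqref{eq:I} and the conformal invariance of the Dirichlet integral.

In (ii) we may add a multiple of $2\pi$ to achieve $\tilde\psi=\psi$ on $\g$. Transplant both functions conformally from $\Omega_\pm$ to the unit disk. They become continuous on the closed disk, they have the same boundary values, and the transplant of $\psi$ is harmonic. Dirichlet's principle gives the claim.
\end{proof}
\end{lemma}

The second lemma is a weighted form of Hotelling's inequality. The proof is the first-entrance argument; cf.\ \cite{johnstone-siegmund}.

\begin{lemma}[Weighted tube inequality]\label{lem:tube}
Let $\g$ be admissible and $t>0$. Let $h\ge0$ be upper semicontinuous with compact support, and put $h^t(z):=\max\{h(\zeta):|\zeta-z|\le t\}$. Then
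\[
\int_{\{\dist(\cdot,\g)<t\}}h\,dA\le2t\int h^t\,d\mu.
\]
\begin{proof}
Let $\dist(p,\g)<t$. Since $|\g(x)|\to\infty$ as $x\to-\infty$, there is a smallest $x$ with $|p-\g(x)|=t$. At this parameter $(p-\g(x))\cdot\g'(x)\ge0$. Hence $p$ lies in the image of the map
\[
\R\times[-\tfrac\pi2,\tfrac\pi2]\ni(x,\omega)\mapsto\g(x)+t\,\g'(x)\,e^{i\omega}.
\]
Since $\g''$ is a real multiple of $i\g'$, the Jacobian of this map is $t\cos\omega$. The area formula bounds the left-hand side of the assertion by
\[
\int_\R h^t(\g(x))\int_{-\pi/2}^{\pi/2}t\cos\omega\,d\omega\,dx=2t\int h^t\,d\mu.\qedhere
\]
\end{proof}
\end{lemma}

\begin{thebibliography}{99}

\bibitem{bishop} C.~J. Bishop. Weil--Petersson curves, $\beta$-numbers, and minimal surfaces. \emph{Ann. of Math. (2)} 202, 2025.

\bibitem{dunning} R.~P. Dunning. Optimally immersed planar curves under M\"obius energy. \emph{J. Knot Theory Ramifications} 20, 2011.

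\bibitem{fhw} M.~H. Freedman, Z.-X. He, and Z.~Wang. M\"obius energy of knots and unknots. \emph{Ann. of Math. (2)} 139:1--50, 1994.

\bibitem{hotelling} H.~Hotelling. Tubes and spheres in $n$-spaces, and a class of statistical problems. \emph{Amer. J. Math.} 61:440--460, 1939.

\bibitem{ishizeki-nagasawa} A.~Ishizeki and T.~Nagasawa. A decomposition theorem of the M\"obius energy I: Decomposition and M\"obius invariance. \emph{Kodai Math. J.} 37:737--754, 2014.

\bibitem{johansson-viklund} K.~Johansson and F.~Viklund. Coulomb gas and the Grunsky operator on a Jordan domain with corners. arXiv:2309.00308.

\bibitem{johnstone-siegmund} I.~Johnstone and D.~Siegmund. On Hotelling's formula for the volume of tubes and Naiman's inequality. \emph{Ann. Statist.} 17:184--194, 1989.

\bibitem{karpenkov} O.~N. Karpenkov. The M\"obius energy of graphs. \emph{Math. Notes} 79:134--138, 2006.

\bibitem{lagemann-vdm} A.~Lagemann and H.~von der Mosel. Optimal planar immersions of prescribed winding number and Arnold invariants. arXiv:2407.04032.

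\bibitem{martino-wang} D.~Martino and Y.~Wang. Comparing the M\"obius and the Loewner energy of a Jordan curve. arXiv:2611.41436.

\bibitem{ohara} J.~O'Hara. Energy of a knot. \emph{Topology} 30:241--247, 1991.

\bibitem{ohara-solanes} J.~O'Hara and G.~Solanes. M\"obius invariant energies and average linking with circles. \emph{Tohoku Math. J. (2)} 67:51--82, 2015.

\bibitem{polya} G.~P\'olya. Two more inequalities between physical and geometrical quantities. \emph{J. Indian Math. Soc. (N.S.)} 24:413--419, 1960.

\bibitem{pommerenke} Ch.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, Berlin, 1992.

\bibitem{rohde-wang} S.~Rohde and Y.~Wang. The Loewner energy of loops and regularity of driving functions. \emph{Int. Math. Res. Not. IMRN}, no.~10, 2021.

\bibitem{takhtajan-teo} L.~A. Takhtajan and L.-P. Teo. Weil--Petersson metric on the universal Teichm\"uller space. \emph{Mem. Amer. Math. Soc.} 183(861), 2006.

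\bibitem{viklund-wang} F.~Viklund and Y.~Wang. Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines. \emph{Geom. Funct. Anal.} 30:289--321, 2020.

\bibitem{wang} Y.~Wang. Equivalent descriptions of the Loewner energy. \emph{Invent. Math.} 218:573--621, 2019.

\end{thebibliography}

\end{document}
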